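\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rmt}{\mathrm{t}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\caly}{\mathcal{Y}}
\newcommand{\pbM}{\mathfrak{M}}
\newcommand{\pbR}{\mathfrak{R}}
\newcommand{\pbS}{\mathfrak{S}}
\newcommand{\pbZ}{\mathfrak{Z}}
\newcommand{\blank}{{\square}}
\newcommand{\pad}{{\circ}}
\newcommand{\start}{{\triangleright}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{A Short Proof of Undecidability Bounds for Matrix Mortality and Zero-in-the-Corner Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\sloppy

\begin{abstract}
Given at most $k$ integer matrices of size $d$-by-$d$, one may ask whether some product of them
is zero ($\pbM^d(k)$),
has a zero in the left-upper corner ($\pbZ^d(k)$), or
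has a zero in the right-upper corner ($\pbR^d(k)$).
Cassaigne, Halava, Harju, and Nicolas established the undecidability of
$\pbM^3(6)$, $\pbM^5(4)$, $\pbM^9(3)$, $\pbM^{15}(2)$,
$\pbZ^3(5)$, $\pbZ^5(3)$, $\pbZ^9(2)$,
$\pbR^3(6)$, $\pbR^4(5)$, and $\pbR^6(3)$.
Their proof and its later variants rest on difficult theorems about Post correspondence problems with few pairs.
We give a short proof that assumes only the undecidability of the halting problem.
A computation is recorded by the positions of the digit $2$ in a ternary expansion,
and three triangular matrices, one for each digit, check the expansion.
The method also gives better bounds:
$\pbM^3(4)$, $\pbM^4(3)$, $\pbM^8(2)$,
$\pbZ^3(3)$, $\pbZ^4(2)$,
$\pbR^3(4)$, $\pbR^4(3)$, and $\pbR^5(2)$ are undecidable.
\end{abstract}

\section{Introduction}

\subsection{Notation}

We write $\bN$ for the set of non-negative integers, $I$ and $O$ for identity and zero matrices, and $X^\rmt$ for the transpose of $X$.
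If $\calx$ is a set of square matrices of the same size, then $\calx^+$ is the set of non-empty products of its elements, and $\calx^\star = \calx^+ \cup \{ I \}$.
Two instances of decision problems are \emph{equivalent} if they have the same answer.
A problem \emph{reduces} to another if an algorithm turns each instance of the first into an equivalent instance of the second.

\subsection{Problems}

Let $d$ and $k$ be positive integers.
Each of the following problems takes as input a non-empty set $\calx \subseteq \bZ^{d \times d}$ with at most $k$ elements.
\begin{itemize}
\item \emph{Mortality}, $\pbM^d(k)$: is $O$ in $\calx^+$?
\item \emph{Zero in the Left-Upper Corner}, $\pbZ^d(k)$: does the $(1, 1)$th entry of some matrix in $\calx^+$ vanish?
\item \emph{Zero in the Right-Upper Corner}, $\pbR^d(k)$: does the $(1, d)$th entry of some matrix in $\calx^+$ vanish?
\item \emph{Zero Reachability}, $\pbS^d(k)$: given also a non-zero row $L \in \bZ^{1 \times d}$ and a non-zero column $C \in \bZ^{d \times 1}$, is $0$ in $L \calx^+ C$?
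\end{itemize}
Both corner problems are special cases of $\pbS^d(k)$, so their undecidability carries over to it.

\subsection{Organization of the paper}

Our aim is the following result of Cassaigne, Halava, Harju, and Nicolas.

\begin{theorem}[\cite{CHHN}] \label{th:main}
The problems
$\pbM^3(6)$, $\pbM^5(4)$, $\pbM^9(3)$, $\pbM^{15}(2)$,
$\pbZ^3(5)$, $\pbZ^5(3)$, $\pbZ^9(2)$,
$\pbR^3(6)$, $\pbR^4(5)$, and $\pbR^6(3)$
are undecidable.
\end{theorem}

Section~\ref{sec:general} contains three elementary lemmas relating the four problems.
Section~\ref{sec:three} contains the new argument, a reduction from the halting problem to $\pbZ^3(3)$.
Section~\ref{sec:trade} treats pairs of matrices and completes the proof of Theorem~\ref{th:main}.
Section~\ref{sec:open} lists the cases that are left.

\subsection{Contribution}

The proof in \cite{CHHN} starts from the generalized Post correspondence problem with five pairs \cite{HHH},
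whose undecidability comes from the three-rule semi-Thue system of Matiyasevich and S\'enizergues \cite{MS}.
One can now start instead from the ordinary Post correspondence problem with five pairs \cite{Neary,Halava} or four pairs \cite{HS}.
Those results are proven by simulating Turing machines successively with clockwise machines, cyclic tag systems, binary tag systems, and pairs of words.
On either route, most of the work is done before any matrix appears.

Here that work is replaced with Lemmas~\ref{lem:machine} and~\ref{lem:sums}.
The saving comes from an operation that is available for integers and not for words:
two digit patterns can be added on top of each other.
The sum of two patterns of zeros and ones shows a $2$ exactly where both show a $1$,
and this conjunction is enough to carry out a computation.
Since the construction needs three matrices instead of five, the rest of the proof also shrinks:
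the Claus-like instances and the invariant-subspace argument of \cite{CHHN} are no longer needed.
Table~\ref{tab:bounds} compares the resulting bounds.
To our knowledge, those in its last row are new, except for $\pbR^3(4)$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|lll|lll|}
\hline
Reference(s) & \multicolumn{3}{l|}{Dimension three} & \multicolumn{3}{l|}{Two matrices} \\
\hline
\cite{CHHN}, see also \cite{HHH,HH} & $\pbM^3(6)$ & $\pbZ^3(5)$ & $\pbR^3(6)$ & $\pbM^{15}(2)$ & $\pbZ^9(2)$ & $\pbR^{10}(2)$ \\
\cite{CHHN} combined with \cite{HS} & $\pbM^3(5)$ & $\pbZ^3(4)$ & $\pbR^3(4)$ & $\pbM^{12}(2)$ & $\pbZ^7(2)$ & $\pbR^{8}(2)$ \\
This paper & $\pbM^3(4)$ & $\pbZ^3(3)$ & $\pbR^3(4)$ & $\pbM^{8}(2)$ & $\pbZ^4(2)$ & $\pbR^{5}(2)$ \\
\hline
\end{tabular}
\end{center}
\caption{\label{tab:bounds} Undecidable problems.}
\end{table}

Several ingredients are borrowed.
Positional notation in triangular matrices, and the use of rank-one matrices for mortality, go back to Paterson \cite{Paterson}.
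The lemmas of Section~\ref{sec:general}, the use of a rank-one matrix for the right-upper corner, and the block matrices of Proposition~\ref{prop:trade} are taken from \cite{CHHN} and proven again here;
the block matrices refine those of \cite{BT,CK}.
Storing a whole program in a single rule is the principle of \cite{MS,Neary}.
That constraints linking a position to its successor and to its double lead to undecidability is due to Robinson \cite{Rob58};
Lemma~\ref{lem:machine} is a deterministic form of this phenomenon, akin to his tilings of the hyperbolic plane \cite{Rob78}.
Tilings are encoded by sums of translated patterns in \cite{LS}, and labeling symbols with a Sidon-type set is a standard device.
Finally, wrong digits are also detected by divisibility in the recent work on $2$-by-$2$ mortality \cite{QSDL}.

\section{General results} \label{sec:general}

\begin{lemma} \label{lem:corner}
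From an instance $(L, C, \calx)$ of $\pbS^d(k)$, one can compute an equivalent instance
of $\pbZ^d(k)$ if $LC \ne 0$, and of $\pbR^d(k)$ if $LC = 0$.
\end{lemma}

\begin{proof}
Compute a non-singular rational matrix $N$ whose last $d - 1$ columns form a basis of the kernel of $L$,
taking $C$ as the first column if $LC \ne 0$ and as the last column if $LC = 0$.
Then $LN = (\lambda, 0, \dotsc, 0)$ with $\lambda \ne 0$, so the first row of $N^{-1}$ is $\lambda^{-1} L$.
For every $Y$, the relevant corner of $N^{-1} Y N$ is therefore $\lambda^{-1} LYC$.
The required instance is $N^{-1} \calx N$, multiplied by a common denominator.
\end{proof}

\begin{lemma} \label{lem:pad}
$\pbM^d(k)$ reduces to $\pbM^{d + 1}(k)$, and $\pbS^d(k)$ reduces to both $\pbZ^{d + 1}(k)$ and $\pbR^{d + 1}(k)$.
In particular, for each of the four problems, undecidability persists when $d$ or $k$ increases.
\end{lemma}

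\begin{proof}
Add a zero row and a zero column to each matrix in $\calx$. This does not affect mortality.
If we also append $1$ to $L$ and an integer $\xi$ to $C$, then $L \calx^+ C$ is unchanged, while $LC$ becomes $LC + \xi$.
Choose $\xi$ to make this number $1$ or $0$, and apply Lemma~\ref{lem:corner}.
\end{proof}

\begin{lemma} \label{lem:rank-one}
Let $(L, C, \calx)$ be an instance of $\pbS^d(k)$ with $LC \ne 0$.
Then $\calx \cup \{ CL \}$ is an equivalent instance of $\pbM^d(k + 1)$.
\end{lemma}

\begin{proof}
If $LYC = 0$ then $(CL) Y (CL) = O$.
Conversely, suppose that $Y_0 (CL) Y_1 \dotsm (CL) Y_r = O$ with $r \ge 0$ and $Y_0, \dotsc, Y_r \in \calx^\star$.
Multiplying by $L$ on the left and by $C$ on the right gives $(L Y_0 C) \dotsm (L Y_r C) = 0$.
So $L Y_i C = 0$ for some $i$, and $Y_i \ne I$ because $LC \ne 0$.
\end{proof}

\section{Three-by-three matrices} \label{sec:three}

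We turn a computation into a sequence, the sequence into a set of integers, and that set into a product of matrices.

\subsection{Self-reading machines}

A \emph{self-reading machine} is a finite automaton that writes four letters for each letter it reads, and that is fed its own output.
Formally, let $Q$ be a finite set of states, let $A$ be a finite alphabet, and put $T = Q \times A$.
The machine is given by an initial pair $t_0 \in T$, four functions $\beta_1, \dotsc, \beta_4 \colon T \to A$,
and a partial function $\alpha \colon T \to Q$.
We require the state to change at each step: $\alpha(q, a)$ is never equal to $q$.
The \emph{run} of the machine is the sequence $t_0, t_1, t_2, \dotsc$ defined by
\begin{equation} \label{eq:run}
t_{n + 1} = \bigl( \alpha(t_n), \beta_i(t_r) \bigr) \,,
\qquad \text{where $n + 1 = 4r + i$ and $1 \le i \le 4$.}
\end{equation}
It ends with the first term, if any, on which $\alpha$ is undefined.
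Thus, the word $\beta_1(t_r) \dotsm \beta_4(t_r)$ written at step $r$ is read at steps $4r + 1, \dotsc, 4r + 4$.

\begin{lemma} \label{lem:machine}
It is undecidable whether the run of a given self-reading machine is finite.
\end{lemma}

\begin{proof}
Consider a deterministic Turing machine started on cell $0$ of a blank two-way infinite tape.
Describe each cell by its tape symbol, together with the state if the head is on that cell.
Let $\Delta$ be the alphabet of these descriptions, and let $\blank \in \Delta$ describe a blank cell without the head.
Call a letter of $\Delta$ \emph{halting} if it carries a halting state.
The transition table gives a function $\psi \colon \Delta^3 \to \Delta$ such that, until the Turing machine halts,
a cell $y$ with left neighbor $x$ and right neighbor $z$ becomes $\psi(x, y, z)$.
Let the word $c_h$ describe the cells $-h, \dotsc, h$ at time $h$; all other cells are then~$\blank$.

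Take $A = \Delta \cup \{ \start, \#, \pad \}$, with three new letters.
A state consists of a pair $(x, y) \in \Delta^2$ and a bit that flips at each step.
The machine starts on the letter $\start$, with $(x, y) = (\blank, \blank)$ and bit $0$.
It acts as follows, except that $\alpha$ is undefined when the letter read is halting.
$$
\begin{array}{c|c|c}
\text{letter read} & \text{new pair} & \text{word written} \\
\hline
z \in \Delta & (y, z) & \psi(x, y, z) \, \pad \pad \pad \\
\start & (x, y) & c_0 \blank \blank \# \\
\# & (x, y) & \blank \blank \# \pad \\
\pad & (x, y) & \pad \pad \pad \pad
\end{array}
$$
The letter $\pad$ can be disregarded, since it leaves $(x, y)$ unchanged and produces only copies of itself.
If $c_h$ contains no halting letter, then reading $c_h \blank \blank \#$ from the pair $(\blank, \blank)$
writes $c_{h + 1} \blank \blank \#$ and restores that pair.
By induction, the machine reads
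$$
\start \; c_0 \blank \blank \# \; c_1 \blank \blank \# \; c_2 \blank \blank \# \; \dotsm
$$
until it meets a halting letter.
So its run is finite if, and only if, the Turing machine halts.
\end{proof}

\subsection{Runs as sets of integers} \label{sec:sets}

Fix a self-reading machine.
Choose a bijection $s \colon T \to \{ 10, 10^2, \dotsc, 10^{|T|} \}$ and put $K = 10^{|T| + 1}$.
Represent the term $t_n$ of the run by the integer
$$
p_n = nK + s(t_n) \,,
$$
and let $\Pi$ be the set of these integers. It is finite exactly when the run is.
The two components of Equation~\eqref{eq:run} are represented by the sets
\begin{align*}
F & = \{ K + s(u) - s(t) : t, u \in T, \text{ the state of $u$ is $\alpha(t)$} \} \,, \\
G & = \{ iK + s(u') - 4 s(t') : t', u' \in T, \ 1 \le i \le 4, \text{ the letter of $u'$ is $\beta_i(t')$} \} \,.
\end{align*}
These are finite sets of positive integers, computable from the machine.
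An \emph{$F$-sum} is a number $p + j$ with $(p, j) \in \Pi \times F$.
A \emph{$G$-sum} is a number $4p + j$ with $(p, j) \in \Pi \times G$.

\begin{lemma} \label{lem:sums}
Each $F$-sum, and likewise each $G$-sum, exceeds $p_0$ and arises from only one pair $(p, j)$.
The integers that are both $F$-sums and $G$-sums are exactly the elements of $\Pi \setminus \{ p_0 \}$.
\end{lemma}

\begin{proof}
With the notation used to define $F$ and $G$, the sums $p_n + j$ and $4 p_r + j$ have the respective forms
$$
(n + 1) K + \bigl[ s(u) - s(t) + s(t_n) \bigr]
\qquad \text{and} \qquad
(4r + i) K + \bigl[ s(u') - 4 s(t') + 4 s(t_r) \bigr] \,.
$$
Both brackets are smaller than $K / 2$ in absolute value, and so is $p_0$.
Hence, a sum exceeds $p_0$, and its value determines $n$ (respectively $r$), and then $j$.

Suppose that the two displayed numbers are equal.
Then $n + 1 = 4r + i$ and
$$
s(u) + s(t_n) + 4 s(t') = s(u') + s(t) + 4 s(t_r) \,.
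$$
In decimal notation, neither side involves a carry, and each has exactly one digit greater than $3$.
The position of that digit shows that $t' = t_r$.
There remains $s(u) + s(t_n) = s(u') + s(t)$, so $u$ equals $u'$ or $t$.
But $u \ne t$, because the state $\alpha(t)$ of $u$ differs from the state of $t$.
Therefore, $u = u'$ and $t = t_n$.
It follows that $\alpha(t_n)$ is defined and that $u = (\alpha(t_n), \beta_i(t_r)) = t_{n + 1}$, so the common value is $p_{n + 1}$.

Conversely, if $t_{n + 1}$ exists, write $n + 1 = 4r + i$ with $1 \le i \le 4$.
The choice $t = t_n$, $t' = t_r$, $u = u' = t_{n + 1}$ makes both numbers equal to $p_{n + 1}$.
\end{proof}

\subsection{Undecidability bounds} \label{sec:bounds}

Put $f = \sum_{j \in F} 3^j$ and $g = \sum_{j \in G} 3^j$.
Let $\calx$ consist of the matrices
$$
X_0 = \begin{pmatrix} 3 & 0 & 0 \\ 0 & 81 & 0 \\ 0 & 0 & 1 \end{pmatrix} , \qquad
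X_1 = \begin{pmatrix} 3 & 0 & -1 \\ 0 & 81 & 0 \\ 0 & 0 & 1 \end{pmatrix} , \qquad
X_2 = \begin{pmatrix} 3 & 0 & f - 2 \\ 0 & 81 & g \\ 0 & 0 & 1 \end{pmatrix} ,
$$
and put $L = (1, 1, 2 \cdot 3^{p_0})$ and $C = (0, 0, 1)^\rmt$.

\begin{proposition} \label{prop:key}
The run is finite if, and only if, $0 \in L \calx^+ C$.
\end{proposition}

\begin{proof}
For each $P \subseteq \bN$, define a sequence $\nu_P$ by the identity of formal power series
$$
\sum_{m \in \bN} \nu_P(m) x^m
= 2 x^{p_0} + \sum_{p \in P} \Bigl( \sum_{j \in F} x^{p + j} + \sum_{j \in G} x^{4p + j} \Bigr) \,.
$$
By Lemma~\ref{lem:sums}, $\nu_\Pi$ takes its values in $\{ 0, 1, 2 \}$, and it takes the value $2$ exactly on $\Pi$.

Let $w_0 \dotsm w_\ell$ be a word over $\{ 0, 1, 2 \}$.
Extend it with zeros to an infinite sequence $w$, and put $P = \{ m : w_m = 2 \}$.
The row $L X_{w_0} \dotsm X_{w_{m - 1}}$ begins with $3^m$ and $81^m$.
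Multiplying it by $X_{w_m}$ subtracts $w_m 3^m$ from its last entry, and also adds $f 3^m + g 81^m$ to that entry if $m \in P$.
Hence,
\begin{equation} \label{eq:value}
L X_{w_0} \dotsm X_{w_\ell} C = \sum_{m \in \bN} \bigl( \nu_P(m) - w_m \bigr) 3^m \,,
\end{equation}
where only finitely many terms are non-zero.

If $\Pi$ is finite, then we can choose $w = \nu_\Pi$. This gives $P = \Pi$, so the sum vanishes.

If $\Pi$ is infinite, then every such $w$ differs from $\nu_\Pi$.
Let $m$ be the first index at which it does.
The sets $P$ and $\Pi$ then agree below $m$.
Since each $p$ contributes only to exponents greater than $p$, the sequences $\nu_P$ and $\nu_\Pi$ agree up to and including $m$.
The sum is thus congruent to $(\nu_\Pi(m) - w_m) 3^m$ modulo $3^{m + 1}$.
As $\nu_\Pi(m) - w_m \in \{ \pm 1, \pm 2 \}$, it does not vanish.
\end{proof}

\begin{theorem} \label{th:three}
$\pbZ^3(3)$, $\pbR^4(3)$, $\pbM^3(4)$, and $\pbR^3(4)$ are undecidable.
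\end{theorem}

\begin{proof}
The instance $(L, C, \calx)$ of $\pbS^3(3)$ is computable from the machine, and $LC \ne 0$.
By Lemma~\ref{lem:machine} and Proposition~\ref{prop:key}, no algorithm solves all these instances.
The first three claims follow by Lemmas~\ref{lem:corner}, \ref{lem:pad}, and~\ref{lem:rank-one}, respectively.

For the fourth, put $L' = (2, 4, 1)$ and $C' = (2, -1, 0)^\rmt$.
Since $L'C' = 0$, by Lemma~\ref{lem:corner} it is enough to show that $(L', C', \calx \cup \{ CL \})$ is equivalent to $(L, C, \calx)$.
A product $Y$ of $n \ge 1$ matrices from $\calx$ gives $L' Y C' = 4 (3^n - 81^n) \ne 0$.
A product that involves $CL$ gives
$$
(L' Y_0 C) (L Y_1 C) \dotsm (L Y_{r - 1} C) (L Y_r C') \,,
$$
where $r \ge 1$ and $Y_0, \dotsc, Y_r \in \calx^\star$ are arbitrary.
The first factor is odd because the last row of $Y_0$ is $(0, 0, 1)$.
The last factor is odd because it has the form $2 \cdot 3^n - 81^n$.
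So the value $0$ is attained if, and only if, $0 \in L \calx^\star C$.
As $LC \ne 0$, this means $0 \in L \calx^+ C$.
\end{proof}

\section{Trading dimension for matrices} \label{sec:trade}

\subsection{End of the proof}

\begin{proposition}[\cite{CHHN}] \label{prop:trade}
$\pbM^d(k + 1)$ reduces to $\pbM^{kd}(2)$, and $\pbZ^d(k + 1)$ reduces to $\pbZ^{kd}(2)$.
\end{proposition}

\begin{proof}
List the given set as $\calx = \{ U_0, U_1, \dotsc, U_k \}$, with repetitions if necessary.
For a row $B = (B_1, \dotsc, B_k)$ of $d$-by-$d$ blocks, the formulas
$$
B V = (B_2, \dotsc, B_k, B_1 U_0) \,, \qquad
B W = (B_1 U_1, \dotsc, B_1 U_k) \,, \qquad
B \Gamma = B_1
$$
define integer matrices $V$, $W$, and $\Gamma$.
Put $\caly = \{ V, W \}$ and $\Lambda = (I, \dotsc, I)$.
Induction on the length of a product gives two facts.
\begin{enumerate}
\item For every $Y \in \caly^\star$, all blocks of $\Lambda Y$ are in $\calx^\star$. In particular, $\Lambda Y \Gamma \in \calx^\star$.
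\item For every $X \in \calx^\star$, some $Y \in \caly^\star$ satisfies $Y \Gamma = \Gamma X$.
Indeed, $V^k \Gamma = \Gamma U_0$, and $W V^{j - 1} \Gamma = \Gamma U_j$ for $1 \le j \le k$.
\end{enumerate}
If $O \in \caly^+$, then $O \in \calx^+$ by the first fact.
If $O \in \calx^+$, then the second gives $Y \in \caly^\star$ with $Y \Gamma = O$, whence $Y W = Y \Gamma (U_1, \dotsc, U_k) = O$.
This settles mortality.

Since $\Lambda \Gamma = I$, the two facts also give $\Lambda \caly^\star \Gamma = \calx^\star$.
Let $E = (1, 0, \dotsc, 0)^\rmt \in \bZ^{d \times 1}$.
As $E^\rmt \Lambda \Gamma E = E^\rmt E = 1$, empty products play no role,
so the instance $(E^\rmt \Lambda, \Gamma E, \caly)$ of $\pbS^{kd}(2)$ is equivalent to the instance $\calx$ of $\pbZ^d(k + 1)$.
Lemma~\ref{lem:corner} turns it into an instance of $\pbZ^{kd}(2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
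By Theorem~\ref{th:three} and Proposition~\ref{prop:trade}, the problems in the upper row below are undecidable.
By Lemma~\ref{lem:pad}, so are those listed under each of them:
$$
\begin{array}{c|c|c|c|c|c}
\pbM^3(4) & \pbM^9(2) & \pbZ^3(3) & \pbZ^6(2) & \pbR^3(4) & \pbR^4(3) \\
\hline
\pbM^3(6) & \pbM^9(3) & \pbZ^3(5) & \pbZ^9(2) & \pbR^3(6) & \pbR^4(5) \\
\pbM^5(4) & \pbM^{15}(2) & \pbZ^5(3) & \pbR^{10}(2) & & \pbR^6(3)
\end{array}
$$
These are the ten problems of the theorem, together with $\pbR^{10}(2)$, which is also treated in~\cite{CHHN}.
\end{proof}

\subsection{Two four-by-four matrices}

The following complement is not needed for Theorem~\ref{th:main}.
It comes from marking the elements of $\Pi$ with two consecutive ones instead of the digit $2$.

\begin{theorem} \label{th:four}
$\pbZ^4(2)$, $\pbR^5(2)$, $\pbM^4(3)$, and $\pbM^8(2)$ are undecidable.
\end{theorem}

\begin{proof}
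Keep $\Pi$, $F$, $G$, $f$, and $g$ as in Section~\ref{sec:three}, and put
$$
Y_0 = \begin{pmatrix} 3 & 0 & 0 & 0 \\ 0 & 81 & 0 & 0 \\ 0 & 0 & 0 & 0 \\ 0 & 0 & 0 & 1 \end{pmatrix} , \qquad
Y_1 = \begin{pmatrix} 3 & 0 & f & -1 \\ 0 & 81 & 3g & 0 \\ 0 & 0 & 0 & 1 \\ 0 & 0 & 0 & 1 \end{pmatrix} ,
$$
$\tilde L = (1, 1, 0, 4 \cdot 3^{p_0})$, and $\tilde C = (0, 0, 0, 1)^\rmt$.
Define $\mu_P$ by
$$
\sum_{m \in \bN} \mu_P(m) x^m
= x^{p_0} + x^{p_0 + 1} + \sum_{p \in P} \Bigl( \sum_{j \in F} x^{p + j} + \sum_{j \in G} x^{4p + j + 1} \Bigr) \,.
$$
All elements of $\Pi$, $F$, and $G$ are positive multiples of $10$.
So Lemma~\ref{lem:sums} shows that $\mu_\Pi$ takes its values in $\{ 0, 1 \}$,
and that $\mu_\Pi(m) = \mu_\Pi(m + 1) = 1$ exactly when $m \in \Pi$.

Extend a binary word $w_0 \dotsm w_\ell$ with zeros, and put $P = \{ m : w_m = w_{m + 1} = 1 \}$.
The third entry of $\tilde L Y_{w_0} \dotsm Y_{w_m}$ is $w_m (f 3^m + 3 g 81^m)$, and the next factor adds it to the last entry if $w_{m + 1} = 1$.
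Hence,
$$
\tilde L Y_{w_0} \dotsm Y_{w_\ell} \tilde C = \sum_{m \in \bN} \bigl( \mu_P(m) - w_m \bigr) 3^m \,.
$$
If $\Pi$ is finite, the choice $w = \mu_\Pi$ makes the sum vanish.
Otherwise, let $m$ be the first index at which $w$ differs from $\mu_\Pi$.
Then $P$ and $\Pi$ agree below $m - 1$.
Each $p$ contributes only to exponents at least $p + 10$, so $\mu_P$ and $\mu_\Pi$ agree up to and including $m$,
and the sum is congruent to $\pm 3^m$ modulo $3^{m + 1}$.

Thus, $0 \in \tilde L \{ Y_0, Y_1 \}^+ \tilde C$ if, and only if, the run is finite.
As $\tilde L \tilde C \ne 0$, Lemmas~\ref{lem:corner}--\ref{lem:machine} give the first three claims.
The fourth follows from the third by Proposition~\ref{prop:trade}.
\end{proof}

\section{Open questions} \label{sec:open}

For $d \ge 3$ and $k \ge 2$, the cases of the mortality and corner problems not covered above are
$\pbZ^3(2)$, $\pbR^3(2)$, $\pbR^3(3)$, $\pbR^4(2)$, $\pbM^3(3)$, and $\pbM^d(2)$ with $3 \le d \le 7$.
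We do not know whether they are decidable.

Our construction needs one coordinate for each of $3^m$ and $81^m$ and another for the running sum, so it does not reach dimension two.
There, $\pbM^2(5799)$ was recently proven undecidable \cite{QSDL}, and one may ask whether adding digit patterns can lower the number of matrices.
Since such additions have no counterpart for words, the construction also leaves untouched the Post correspondence problem with three pairs.

\end{document}
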